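\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}

\title{Weak saturation of dense graphs without linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,F)$ is the least number of edges from which $K_n$ can be reached by repeatedly adding an edge that completes a copy of $F$. It equals $c_Fn+o(n)$ for a constant $c_F$. We prove that if $F$ has $v$ vertices and its complement has maximum degree $\Delta\geq1$, then $c_F\geq v-O(\Delta\log(2v/\Delta))$. For all $v$ and $\Delta$ this is best possible up to the implied constant. A refinement determines $v-c_F$ up to an absolute constant factor for every complete multipartite graph. For $k$ parts of size $t\geq2$ we get $c_F=kt-\Theta(t\log k)$, whereas for large $k$ Kalai's matroid method cannot give more than $kt-\Omega(t\sqrt k)$. Our argument is purely combinatorial. Its simplest case is a one-page proof of Bollob\'as's conjecture on $\wsat(n,K_v)$, for which only algebraic and geometric proofs were known.
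\end{abstract}

\section{Introduction}
\label{sc:intro}

Let $F$ be a graph without isolated vertices. A graph $H$ on $[n]=\{1,\ldots,n\}$ is {\it weakly $F$-saturated} if its non-edges can be added in some order so that each of them, when added, lies in a copy of $F$. The least number of edges in such a graph is the {\it weak saturation number} $\wsat(n,F)$, introduced by Bollob\'as~\cite{Bol} in 1968. Alon~\cite{Alon} showed that the limit $c_F=\lim_{n\to\infty}\wsat(n,F)/n$ exists. We write $v$ for the number of vertices of $F$ and $\delta$ for its minimum degree, and always assume that $n\geq v$.

A vertex with $\delta-1$ neighbours in a clique of size at least $v$ can be joined to the rest of that clique. Therefore
\begin{equation}
c_F\leq\delta-1.
\label{eq:upper}
\end{equation}
Bollob\'as conjectured that this construction is optimal for cliques:
\begin{equation}
\wsat(n,K_v)=\binom n2-\binom{n-v+2}2=(v-2)n-\binom{v-1}2.
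\label{eq:clique}
\end{equation}
He gave a combinatorial proof for $v\leq6$. The conjecture was confirmed by Lov\'asz~\cite{Lov}, Frankl~\cite{Frankl}, Kalai~\cite{Kalai84,Kalai85} and Alon~\cite{Alon}. All these proofs are algebraic or geometric, and the problem of finding a combinatorial one has remained open (see~\cite{KMM,TZrank}). For recent work on the extremal graphs, see Dubin and Peled~\cite{DP}.

For general $F$, Terekhov and Zhukovskii~\cite{TZ} developed a combinatorial method. It proves the inequality $c_F\geq\frac\delta2-\frac1{\delta+1}$ stated by Faudree, Gould and Jacobson~\cite{FGJ}, which is optimal as a bound in terms of $\delta$ alone. Ascoli and He~\cite{AH} built on the method to find all rational values of $c_F$, and Terekhov~\cite{Ter} extended the bound to hypergraphs. However, the general lower bound of~\cite{TZ} never exceeds $v/2$, so for dense graphs it stays a factor of two away from (\ref{eq:upper}).

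In this paper we prove a general lower bound that is exact for cliques and loses the correct order of magnitude when edges are removed from a clique. Let $\Delta=\Delta_1\geq\ldots\geq\Delta_v$ be the degrees in the complement of $F$, so that $\Delta=v-1-\delta$, and set
$$
h(F)=\Delta+\sum_{\Delta<i\leq v}\frac{\Delta_i}{i}.
$$
Thus $h(K_v)=0$, and $\Delta\leq h(F)\leq\Delta\ln(ev/\Delta)$ for every other graph.

\begin{theorem}
There is an absolute constant $C$ such that, for every graph $F$ and all $n\geq v$,
$$
\wsat(n,F)\geq(v-2)n-\binom{v-1}2-C\,h(F)\,n.
$$
\label{th:main}
\end{theorem}

The case $F=K_v$ is the lower bound in (\ref{eq:clique}). We treat it separately in Section~\ref{sc:cliques}, where it follows from one double count. The general case is proved in Section~\ref{sc:lower}, with $C=10^{12}$; we have not optimised the constant.

Kronenberg, Martins and Morrison~\cite{KMM} asked for the weak saturation numbers of complete multipartite graphs, and in particular of the graph $K_t^k$ with $k$ parts of size $t$. For all of these graphs the error term in Theorem~\ref{th:main} has the right order.

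\begin{theorem}
Let $F$ be a complete multipartite graph with parts of sizes $t_1\geq\ldots\geq t_k$, where $k\geq2$ and $t_1\geq2$. Then, with absolute implied constants,
$$
c_F=v-\Theta\Bigg(\sum_{j=1}^k\frac{t_j(t_j-1)}{t_1+\ldots+t_j}\Bigg).
$$
In particular, $c_F=kt-\Theta(t\log k)$ for $F=K_t^k$ with $t\geq2$.
\label{th:multipartite}
\end{theorem}

For example, deleting a perfect matching from $K_v$ lowers $c_F$ by $\Theta(\log v)$. Taking as many parts of size $\Delta+1$ as possible, we obtain the best general bound in terms of $v$ and $\delta$.

\begin{corollary}
Let $1\leq\delta\leq v-2$ and $\Delta=v-1-\delta$. The minimum of $c_F$ over all graphs with $v$ vertices and minimum degree $\delta$ is $v-\Theta(\Delta\log(2v/\Delta))$.
\label{cor:min}
\end{corollary}

These results are out of reach of the standard algebraic method. Call a matroid on $E(K_n)$ {\it weakly $F$-saturated} if each edge of each copy of $F$ is spanned by the other edges of that copy. Kalai~\cite{Kalai85} observed that the rank of such a matroid is at most $\wsat(n,F)$. Terekhov and Zhukovskii~\cite{TZrank} proved that the largest such rank is $a_Fn+O(1)$ for an integer $a_F$, and deduced that $a_F<c_F$ for some graphs.

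\begin{theorem}
If $F=K_t^k$ with $t\geq2$ and $k\geq3$, then $a_F\leq kt-t(\sqrt k/4-1)$.
\label{th:matroid}
\end{theorem}

Theorems~\ref{th:multipartite} and~\ref{th:matroid} are proved in Section~\ref{sc:optimality}. We do not determine the implied constants in Theorem~\ref{th:multipartite}, and our proof of (\ref{eq:clique}) does not cover its hypergraph version.

Our method maintains a family of cliques and merges some of them from time to time. For small cliques this idea goes back to Bollob\'as~\cite{Bol}; see also the clique process of Balogh, Bollob\'as and Morris~\cite{BBM} and the merging of vertex sets in~\cite{TZ}. The new feature is that we merge whenever a counting condition permits it, even if the bootstrap process could not yet add the edges in question. The condition is the one used in scene analysis (see Whiteley~\cite{Whiteley}), although we need no results from that subject. The inductions over vertex neighbourhoods in Section~\ref{sc:counting} follow the pattern of the McMullen--Perles--Walkup reduction in the lower bound theorem for polytopes (see~\cite{Kalai87}).

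\section{Cliques}
\label{sc:cliques}

Write $x_+=\max\{x,0\}$. For an integer $d\geq0$ and a finite set $U$, let $a_d(U)=(|U|-d)_+$. We omit the index when it is clear. A family $\X$ of sets, each of size greater than $d$, is {\it $d$-thin} if
\begin{equation}
\sum_{X\in\Y}a_d(X)\leq a_d\Big(\bigcup\Y\Big)\quad\text{for every }\Y\subseteq\X.
\label{eq:thin}
\end{equation}
A non-empty subfamily $\Y$ is {\it tight} if equality holds. Two members of a $d$-thin family share at most $d$ vertices, and they form a tight subfamily if they share exactly $d$.

\begin{lemma}
Let $\Y$ be a tight subfamily of a $d$-thin family, and let $U=\bigcup\Y$. The number of pairs in $U$ that lie in no member of $\Y$ is at most $\binom{a(U)}2-\sum_{X\in\Y}\binom{a(X)}2$.
\label{lm:tight}
\end{lemma}

\begin{proof}
All sums are over members of $\Y$. Let $x\in U$. By (\ref{eq:thin}), the members containing $x$ cover at least $d+\sum_{X\ni x}a(X)$ vertices. Since $|U|=d+\sum_Xa(X)$, the vertex $x$ lies in at most $\sum_{X\not\ni x}a(X)$ uncovered pairs. Each $X$ misses exactly $a(U)-a(X)$ vertices of $U$. Summing over $x$, we see that twice the number of uncovered pairs is at most
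$$
\sum_Xa(X)\big(a(U)-a(X)\big)=a(U)^2-\sum_Xa(X)^2=2\binom{a(U)}2-2\sum_X\binom{a(X)}2.\qedhere
$$
\end{proof}

A {\it $d$-state} is a pair $(G,\X)$, where $G$ is a graph and $\X$ is a $d$-thin family of cliques of $G$, called {\it clusters}. Let $e(U)$ and $\bar e(U)$ be the numbers of edges and non-edges of $G$ inside $U$. The {\it potential} of the state is
$$
\Phi(G,\X)=\bar e(V(G))+\sum_{X\in\X}\binom{a_d(X)}2.
$$

\begin{proof}[Proof of Theorem~\ref{th:main} for $F=K_v$]
We may assume that $d:=v-2\geq1$. Let $H$ be weakly $K_v$-saturated. Start from the $d$-state $(H,\varnothing)$ and apply the following operations for as long as possible.
\begin{enumerate}
\item If some subfamily with at least two clusters is tight, replace it by its union, and add all missing edges inside the union.
\item Otherwise, if some $(d+1)$-clique $Y$ lies in no cluster, make $Y$ a new cluster.
\end{enumerate}
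The first operation preserves (\ref{eq:thin}), since the new cluster has the same union and the same total value of $a$ as the clusters it replaces. By Lemma~\ref{lm:tight}, it does not decrease $\Phi$. The second operation does not change $\Phi$. It also preserves (\ref{eq:thin}): we have $a(Y)=1$, the inequality was strict for any two or more old clusters, and $|X\cup Y|>|X|$ for a single old cluster $X$.

The sum $\sum_Xa(X)$ is at most $n-d$. The second operation increases it, and the first preserves it while reducing the number of clusters. So we arrive at a state $(G,\X)$ in which every $(d+1)$-clique lies in a cluster and distinct clusters share fewer than $d$ vertices. Hence two $(d+1)$-cliques with $d$ common vertices lie in the same cluster.

It follows that no non-edge of $G$ completes a copy of $K_{d+2}$. Since $G\supseteq H$, we get $G=K_n$, and then $\X=\{[n]\}$. Therefore
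$$
\binom n2-|E(H)|=\Phi(H,\varnothing)\leq\Phi(K_n,\{[n]\})=\binom{n-d}2.\qedhere
$$
\end{proof}

\section{The lower bound}
\label{sc:lower}

For general $F$ we take $d=v-O(\Delta)$. A copy of $F$ that is close to a cluster is then absorbed at no cost. A copy at distance $m$ from the clusters can be made into a clique by adding $O(m\Delta)$ edges. We show that this is needed only $O(n/m)$ times for each dyadic range of $m$, which explains the logarithm. To this end we first strengthen the merging rule so that no vertex set remains too dense, and then count cliques in the resulting states.

We need a variant of (\ref{eq:thin}). For an integer $T\geq1$, a family $\X$ of sets of size greater than $d$ is {\it $(d,T)$-thin} if
\begin{equation}
\sum_{X\in\X}a_d(X\cap U)\leq T\,a_d(U)\quad\text{for every set }U.
\label{eq:Tthin}
\end{equation}
For $T=1$ this is equivalent to (\ref{eq:thin}). In one direction, take $U=\bigcup\Y$. In the other, let $\Y$ consist of the members with $|X\cap U|>d$ and let $Y=\bigcup\Y$. If $\Y\neq\varnothing$, the left side of (\ref{eq:Tthin}) equals $\sum_{X\in\Y}(a_d(X)-|X\setminus U|)\leq a_d(Y)-|Y\setminus U|\leq a_d(U)$.

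\subsection{Closed states}
\label{sc:closed}

Let $(G,\X)$ be a $d$-state. For $t\geq d$ and $U\subseteq V(G)$, put
$$
\sigma_t(U)=a_t(U)-\sum_{X\in\X}a_t(X\cap U).
$$
If exactly $K\geq1$ clusters satisfy $|X\cap U|>t$, then (\ref{eq:Tthin}) gives
\begin{equation}
\sigma_t(U)\geq(K-1)(t-d).
\label{eq:sigma}
\end{equation}
In particular, $\sigma_t(U)$ is always non-negative. So, for $D\geq d$, we may regard a $d$-state as a $D$-state by ignoring the clusters of size at most $D$. The {\it surplus} of $U$ is
\begin{equation}
s_d(U)=\binom{a_d(U)}2-\sum_{X\in\X}\binom{a_d(X\cap U)}2-\bar e(U)=\sum_{t>d}\sigma_t(U)-\bar e(U).
\label{eq:surplus}
\end{equation}
For $|U|\geq d$, it can also be written as
\begin{equation}
s_d(U)=e(U)-d|U|+\binom{d+1}2-\sum_{X\in\X}\binom{a_d(X\cap U)}2.
\label{eq:surplus2}
\end{equation}
The state is {\it $d$-sparse} if $s_d(U)\leq0$ for all $U$. By (\ref{eq:surplus}), it is then $D$-sparse for all $D\geq d$. The state is {\it closed} if every $U$ with $|U|>d$ and $s_d(U)\geq0$ lies in a cluster. A closed state has the following properties.
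\begin{itemize}
\item[(P1)] It is $d$-sparse, since subsets of clusters have surplus $0$.
\item[(P2)] Every clique with more than $d$ vertices lies in a cluster, by (\ref{eq:surplus}).
\item[(P3)] A vertex $y$ outside a cluster $X$ has fewer than $d$ neighbours in $X$. Indeed, if it has $q$ neighbours there, then $s_d(X\cup\{y\})=q-d$, and no cluster contains $X\cup\{y\}$.
\end{itemize}
We say that $(G',\X')$ {\it extends} $(G,\X)$ if $G$ is a spanning subgraph of $G'$ and every member of $\X$ lies in a member of $\X'$.

\begin{lemma}
For $d\geq1$, every $d$-state extends to a closed $d$-state whose potential is at least as large.
\label{lm:closure}
\end{lemma}

\begin{proof}
Suppose that a vertex $z\in U'$ lies in a cluster $X$ with $a(X\cap U')>0$. Applying (\ref{eq:Tthin}) to the set formed by $z$ and its neighbours in $U'$, we get
\begin{equation}
\deg_{U'}(z)\geq d-1+\sum_{X\ni z}a(X\cap U').
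\label{eq:degree}
\end{equation}

Assume that the state is not closed. Let $U$ be an inclusion-maximal set that lies in no cluster and has $|U|>d$ and $s(U)\geq0$. Then every proper superset of $U$ has negative surplus. Call a cluster {\it outer} if it is not contained in $U$.

First, every outer cluster $X$ satisfies $|X\cap U|<d$. Otherwise take $z\in X\setminus U$ and $U'=U\cup\{z\}$. By (\ref{eq:surplus2}) and (\ref{eq:degree}),
$$
s(U')-s(U)=\deg_{U'}(z)-d-\sum_{X'\ni z}\big(a(X'\cap U')-1\big)_+\geq0,
$$
contrary to the choice of $U$.

Second, we show that every family $\Z$ of outer clusters satisfies
\begin{equation}
\sum_{X\in\Z}a(X)\leq\Big|\bigcup\Z\setminus U\Big|.
\label{eq:hall}
\end{equation}
Suppose not. Assign integers $0\leq b_X\leq a(X)$ to the outer clusters, with the largest possible sum, so that $\sum_{X\in\Z}b_X\leq|\bigcup\Z\setminus U|$ for all $\Z$. Some $b_X$ is smaller than $a(X)$, so equality holds for a non-empty $\Z$. Fix this $\Z$ and reset $b_X=0$ for $X\notin\Z$. Put $Z=\bigcup\Z\setminus U\neq\varnothing$ and $U'=U\cup Z$. For an outer cluster $X$, let $a_X=a(X\cap U')$. Then $a_X\geq b_X$ and $\sum_Xb_X=|Z|$.

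Inequality (\ref{eq:degree}) applies to every $z\in Z$. By the choice of the numbers $b_X$, every $x\in U$ has at least $\sum_{X\ni x}b_X$ neighbours in $Z$. Adding these bounds gives
$$
2\big(e(U')-e(U)\big)\geq(d-1)|Z|+\sum_{X\text{ outer}}\big(a_X|X\cap Z|+b_X|X\cap U|\big).
$$
If $a_X>0$, then $|X\cap Z|=a_X+d-|X\cap U|$. Since $|X\cap U|<d$ and $a_X\geq b_X$, the summand is at least $a_X^2+db_X\geq2\binom{a_X}2+(d+1)b_X$. The last bound also holds if $a_X=0$. Therefore $e(U')-e(U)\geq d|Z|+\sum_X\binom{a_X}2$. By (\ref{eq:surplus2}) this means $s(U')\geq s(U)$, a contradiction. So (\ref{eq:hall}) holds.

Now make $U$ a clique, remove the clusters inside it, and add $U$ as a cluster. The new family satisfies (\ref{eq:thin}) because of (\ref{eq:hall}), and the potential grows by $s(U)\geq0$. The collection of sets that lie in a cluster has strictly increased. So after finitely many repetitions the state is closed.
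\end{proof}

\subsection{Counting cliques}
\label{sc:counting}

The next lemma bounds the overlaps in a thin family.

\begin{lemma}
Let $\X$ be a $(d,T)$-thin family with $N$ members, and let $N_S$ be the number of members that contain $S$. Then, for $0\leq r\leq d$,
$$
\sum_{|S|=r}(N_S-T)_+\leq(N-T)_+\binom dr.
$$
\label{lm:overlap}
\end{lemma}

\begin{proof}
We use induction on $r$. The cases $r=0$ and $N\leq T$ are trivial, so let $r\geq1$ and $N>T$. Let $U=\{x:N_x>T\}$ and $u=\min\{|U|,d\}$. We have $|X\cap U|\leq u+a_d(X\cap U)$ and $|U|=u+a_d(U)$. So (\ref{eq:Tthin}) gives
$$
\sum_x(N_x-T)_+=\sum_X|X\cap U|-T|U|\leq(N-T)d.
$$
For each $x$, the family $\{X\setminus\{x\}:x\in X\in\X\}$ is $(d-1,T)$-thin. By induction,
$$
r\sum_{|S|=r}(N_S-T)_+\leq\sum_x(N_x-T)_+\binom{d-1}{r-1}\leq(N-T)\,r\binom dr.\qedhere
$$
\end{proof}

In a sparse state there are also few cliques outside the clusters. We set $\binom D{-1}=0$.

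\begin{lemma}
Let $(G,\X)$ be a $D$-sparse $D$-state on a vertex set $V$ with $|V|\geq D$. Put $\sigma=\sigma_D(V)$, and let $\varepsilon=1$ if $\X=\varnothing$ and $\varepsilon=0$ otherwise. For $0\leq r\leq D$, the number of $r$-cliques of $G$ that lie in no cluster is at most
$$
\sigma\binom D{r-1}+\varepsilon\binom Dr.
$$
\label{lm:loose}
\end{lemma}

\begin{proof}
We use induction on $|V|$, for all $D$ and $r$ simultaneously. The cases $r=0$ and $|V|=D$ are clear, so let $r\geq1$ and $|V|>D$. A vertex of degree less than $D$ lies in no cluster and in at most $\binom D{r-1}$ cliques of size $r$. Deleting it lowers $\sigma$ by one, and induction applies. Hence we may assume that all degrees are at least $D$.

A vertex $x$ has at most $D$ neighbours in any cluster $X\not\ni x$. Otherwise $x$ and $D+1$ of these neighbours form a clique $U$ with $a_D(U)=2$. This clique lies in no cluster, as distinct clusters share at most $D$ vertices. So $s_D(U)=1$, a contradiction.

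Consider the graph induced on the neighbourhood of $x$, with the clusters $X\setminus\{x\}$ for $x\in X\in\X$. This is a $(D-1)$-state. By the previous paragraph, the surplus of a set $U$ in it equals $s_D(U\cup\{x\})$, so it is $(D-1)$-sparse. Its parameter $\sigma$ is
$$
\sigma^x=\deg(x)-(D-1)-\sum_{X\ni x}a_D(X).
$$
Since $s_D(V)\leq0$, formula (\ref{eq:surplus2}) gives
$$
\sum_x\sigma^x=2e(V)-(D-1)|V|-\sum_Xa_D(X)\big(a_D(X)+D\big)\leq(D+1)\sigma.
$$
By (\ref{eq:thin}), at most $\sigma+\varepsilon D$ vertices lie in no cluster. Apply the induction hypothesis in every neighbourhood and sum. It follows that $r$ times the number of cliques in question is at most
$$
(D+1)\sigma\binom{D-1}{r-2}+(\sigma+\varepsilon D)\binom{D-1}{r-1}=r\sigma\binom D{r-1}+r\varepsilon\binom Dr.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sc:proof}

By Section~\ref{sc:cliques}, we may assume that $\Delta\geq1$. Set
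$$
T=10^5,\qquad j_0=12T\Delta,\qquad d=v-3Tj_0-\Delta-1\geq v-2-37T^2\Delta.
$$
We prove the theorem with $C=61T^2<10^{12}$. If $d<1$, the bound is trivial because $h(F)\geq\Delta$. So let $d\geq1$, and let $H$ be a weakly $F$-saturated graph on $[n]$.

We construct closed $d$-states $(G_i,\X_i)$, each extending the previous one. Let $(G_0,\X_0)$ be obtained from $(H,\varnothing)$ by Lemma~\ref{lm:closure}. Suppose that $G_{i-1}\neq K_n$. Since $G_{i-1}\supseteq H$, some copy of $F$ in $K_n$ has exactly one edge outside $G_{i-1}$. Let $W_i$ be its vertex set. Let $G_i^+$ be obtained from $G_{i-1}$ by adding all missing edges inside $W_i$, and let $q_i$ be their number. Then apply Lemma~\ref{lm:closure} to $(G_i^+,\X_{i-1})$ to get $(G_i,\X_i)$.

The construction ends with $G_M=K_n$ for some $M$, and $\X_M=\{[n]\}$ by (P2). Step $i$ lowers the potential by at most $q_i$. Hence $\binom n2-|E(H)|\leq\binom{n-d}2+\sum_iq_i$, that is,
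\begin{equation}
|E(H)|\geq dn-\binom{d+1}2-\sum_{i=1}^Mq_i.
\label{eq:account}
\end{equation}

Let $m_i=\min_{X\in\X_{i-1}}|W_i\setminus X|$, with $m_i=v$ if $\X_{i-1}$ is empty. Each vertex of $W_i$ lies in at most $\Delta+1$ of the $q_i$ added edges. If $|W_i\setminus X|<3Tj_0$ for some $X\in\X_{i-1}$, then every vertex of $W_i\setminus X$ has at least $d$ neighbours in $X$. By (P3) we would have $W_i\subseteq X$, although $W_i$ is not a clique of $G_{i-1}$. Therefore $m_i\geq3Tj_0$. No added edge lies inside a cluster of $\X_{i-1}$, so
\begin{equation}
q_i\leq1+\sum_{l\leq m_i}\Delta_l\leq2\sum_{l\leq m_i}\Delta_l.
\label{eq:q}
\end{equation}
The main step is the following lemma, proved in Section~\ref{sc:far}.

\begin{lemma}
For every integer $j\geq j_0$, at most $Tn/j$ indices $i$ satisfy $3Tj\leq m_i<6Tj$.
\label{lm:far}
\end{lemma}

Apply it with $j=j_0,2j_0,4j_0,\ldots$. For a fixed $l$, the sum of $1/j$ over those of these values with $6Tj>l$ is at most $12T/\max\{l,\Delta\}$. So (\ref{eq:q}) gives
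$$
\sum_iq_i\leq\sum_j\frac{2Tn}j\sum_{l<6Tj,\ l\leq v}\Delta_l\leq24T^2n\sum_{l=1}^v\frac{\Delta_l}{\max\{l,\Delta\}}\leq24T^2h(F)\,n.
$$
Together with (\ref{eq:account}) and $d\leq v-2$, this proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lm:far}}
\label{sc:far}

Let $I$ be the set of indices in the lemma. We may assume that $I\neq\varnothing$, so $3Tj\leq v$. Put
$$
D=v+3j,\qquad d'=v-j.
$$
We first check that raising the parameter from $d$ to $D$ makes up for the edges added inside $W_i$.

\begin{claim}
For $i\in I$, the state $(G_i^+,\X_{i-1})$ is $D$-sparse.
\label{cl:sparse}
\end{claim}

\begin{proof}
It suffices to consider sets $U$ with $|U|>D$. Let $\rho$ be the minimum of $j$ and the numbers $|U\setminus X|$, $X\in\X_{i-1}$. Let $v+j<t\leq v+2j$. If no cluster has more than $t$ vertices in $U$, then $\sigma_t(U)=|U|-t\geq j$. If exactly one cluster $X$ does, then $\sigma_t(U)=|U\setminus X|$. If several do, then $\sigma_t(U)\geq t-d\geq j$ by (\ref{eq:sigma}). In all cases $\sigma_t(U)\geq\rho$. By (\ref{eq:surplus}) and (P1), the state $(G_{i-1},\X_{i-1})$ satisfies
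$$
s_D(U)\leq s_d(U)-j\rho\leq-j\rho.
$$
The number of edges added inside $U$ is at most $q_i\leq12Tj\Delta\leq j^2$. For each cluster $X$, it is also at most $(\Delta+1)|U\setminus X|\leq j|U\setminus X|$. So it is at most $j\rho$, and the claim follows.
\end{proof}

For a set $U\subseteq[n]$ with $|U|>D$, define
$$
\B_i=\{X\cap U:\ X\in\X_i,\ |X\cap U|>D\},\qquad0\leq i\leq M.
$$
Call $R\subseteq U$ {\it exceptional} if there is $i\in I$ such that $R\subseteq W_i$ and the number of members of $\B_{i-1}$ containing $R$ is different from one.

\begin{claim}
For $1\leq r\leq D$, the number of exceptional $r$-subsets of $U$ is at most
$$
(|U|-v)\left[\binom D{r-1}+\frac2{3j}\binom Dr\right].
$$
\label{cl:exceptional}
\end{claim}

\begin{proof}
Distinct clusters share at most $d$ vertices. So each member of $\B_{i-1}$ lies in exactly one member of $\B_i$, which we call its parent. Since $\B_M=\{U\}$, the pairs $(i,B)$ with $B\in\B_i$ form a rooted tree. For the same reason, the children of $(i,B)$ are exactly the sets $X\cap B$, $X\in\X_{i-1}$, of size greater than $D$.

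For $1\leq i\leq M$, let $\Gamma_i=G_i^+$ if $i\in I$, and $\Gamma_i=G_{i-1}$ otherwise. These graphs increase with $i$. Each state $(\Gamma_i,\X_{i-1})$ is $D$-sparse, by (P1) and Claim~\ref{cl:sparse}.

Given an exceptional set $R$, take the largest $i$ such that $R$ is a clique of $\Gamma_i$ and the number of members of $\B_{i-1}$ containing $R$ is not one. Then $R$ lies in exactly one $B\in\B_i$; we assign $R$ to the node $(i,B)$. Every member of $\B_{i-1}$ containing $R$ is a child of this node. Hence $R$ lies in none of its children or in at least two of them.

Suppose that $(i,B)$ has children $B_1,\ldots,B_K$. Apply Lemma~\ref{lm:loose} to $\Gamma_i[B]$ with the children as clusters, and Lemma~\ref{lm:overlap} to the $(D,1)$-thin family of children. The number of $r$-sets assigned to $(i,B)$ is then at most
$$
\Big(a_D(B)-\sum_{l=1}^Ka_D(B_l)\Big)\binom D{r-1}+|K-1|\binom Dr.
$$
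Sum over all nodes with $i\geq1$. The coefficients of $\binom D{r-1}$ telescope to at most $a_D(U)\leq|U|-v$. The sum of the numbers $|K-1|$ is at most twice the number of leaves of the tree. Finally, $\sum_la_v(B_l)\leq a_v(B)$ at every node, since $\sigma_v(B)\geq0$. Every leaf has $a_v>3j$, so there are at most $(|U|-v)/(3j)$ leaves.
\end{proof}

Now suppose that $|I|>Tn/j$. We will find a set $U$ that violates Claim~\ref{cl:exceptional}.

\medskip
\noindent{\it The choice of $U$.} Since $a_{d'}(W_i)=j$, the family $(W_i)_{i\in I}$ is not $(d',T)$-thin. Choose subsets $Y_i\subseteq W_i$, $i\in I$, of the largest total size such that
$$
\sum_{i\in I}a_{d'}(Y_i\cap U)\leq T\,a_{d'}(U)\quad\text{for all }U\subseteq[n].
$$
Some $Y_i$ differs from $W_i$, and adding a vertex to it breaks the inequality for some $U$. This $U$ satisfies the inequality with equality, and $L:=|U|-d'\geq1$. Fix $U$, replace every $Y_i$ by $Y_i\cap U$, and discard the sets of size at most $d'$. We obtain a $(d',T)$-thin family $\Y$ of subsets of $U$ with
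$$
\sum_{Y\in\Y}a_{d'}(Y)=TL.
$$
Every term is at most $L$, so $\Y$ has at least two members.

For $i\in I$ and $X\in\X_{i-1}$ we have $|W_i\cap X|\leq v-3Tj$. By (P2), each $W_l$ with $l<i$ lies in such an $X$. Hence any two of the sets $W_i$, $i\in I$, also share at most $v-3Tj$ vertices. As the members of $\Y$ have size greater than $v-j$, we get the following.
\begin{itemize}
\item[($*$)] Each $Y_i\in\Y$ has at least $2Tj$ vertices outside any other member of $\Y$, and at least $2Tj$ vertices outside any member of $\X_{i-1}$.
\end{itemize}
In particular, $|U|>d'+2Tj>D$.

\medskip
\noindent{\it Many exceptional sets.} Let $k=\lceil v/j\rceil$, and note that $2k\leq d'$. For each $k$-set $S$, let $N_S$ be the number of members of $\Y$ containing $S$, and select $\min\{N_S,T\}$ of them. By Lemma~\ref{lm:overlap}, the number of selected pairs $(S,Y)$ is
\begin{equation}
\sum_{Y\in\Y}\binom{|Y|}k-\sum_{|S|=k}(N_S-T)_+\geq\sum_{Y\in\Y}\left[\binom{|Y|}k-\binom{d'}k\right]\geq TL\binom{d'}{k-1}.
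\label{eq:selected}
\end{equation}
For a selected pair $(S,Y_i)$ and $S\subseteq R\subseteq Y_i$, call the triple $(S,Y_i,R)$ {\it good} if
\begin{itemize}
\item $R$ lies in no other member of $\Y$ selected for $S$, and
\item the number of members of $\B_{i-1}$ containing $R$ is not one.
\end{itemize}
In a good triple, $R$ is exceptional, and $Y_i$ is determined by $S$ and $R$.

Fix a selected pair. Add the vertices of $Y_i\setminus S$ to $S$ one by one in a uniformly random order, obtaining $S=R_0\subset R_1\subset\cdots$. Let $Z$ be a set with $|Y_i\setminus Z|\geq2Tj$. As long as $R_l\subseteq Z$, the next vertex falls outside $Z$ with conditional probability at least $2Tj/v$. So the expected number of indices $l$ with $R_l\subseteq Z$ is at most $v/(2Tj)$.

By ($*$), this applies to each of the at most $T-1$ other members selected for $S$. It also bounds the expected number of indices $l$ for which $R_l$ lies in exactly one member of $\B_{i-1}$: condition on the sequence up to the first such index, and take that member as $Z$. So the expected number of indices $l$ for which $(S,Y_i,R_l)$ is not good is at most $v/(2j)\leq k/2$.

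By averaging, there is $l\in\{0,\ldots,k-1\}$ such that, for a uniformly random selected pair, the triple $(S,Y_i,R_l)$ is good with probability at least $1/2$. Put $r=k+l$. Given the pair, $R_l$ is uniform among at least $\binom{d'-k+1}l$ sets. By (\ref{eq:selected}), the number of good triples with $|R|=r$ is at least
$$
\frac{TL}2\binom{d'}{k-1}\binom{d'-k+1}l=\frac{TL}2\binom{d'}{r-1}\binom{r-1}{k-1}.
$$
Each $R$ occurs in at most $\binom rk\leq2\binom{r-1}{k-1}$ of them. So $U$ has at least $\frac{TL}4\binom{d'}{r-1}$ exceptional $r$-subsets.

\medskip
\noindent{\it The contradiction.} Since $r\geq v/j$ and $D\leq3v/2$, we have $\binom Dr\leq\frac{3j}2\binom D{r-1}$. Thus Claim~\ref{cl:exceptional} allows at most $2L\binom D{r-1}$ exceptional $r$-subsets. Moreover, $r-1\leq2v/j$ and $d'-r+2\geq v-j-2v/j\geq8v/9$, because $36\leq j\leq v/18$. Therefore
$$
T\leq8\binom D{r-1}\Big/\binom{d'}{r-1}\leq8\exp\left(\frac{4j(r-1)}{d'-r+2}\right)\leq8e^9<10^5.
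$$
This contradicts the choice of $T$ and proves Lemma~\ref{lm:far}. \qed

\section{Optimality}
\label{sc:optimality}

Throughout this section $\Delta\geq1$ and $w=v+\Delta$. Let $b(m)$ be the largest number of non-edges of $F$ between two disjoint sets of $m$ vertices.

\subsection{A general upper bound}

\begin{claim}
Let $2m\leq\delta$, and let $A,B\subseteq V(F)$ be disjoint $m$-sets. Take a complete graph on $V(F)$ and $\Delta$ spare vertices, and delete all pairs between $A$ and $B$ that are non-edges of $F$. The resulting graph is weakly $F$-saturated. In particular, $\wsat(w,F)\leq\binom w2-b(m)$.
\label{cl:window}
\end{claim}

\begin{proof}
Let $xy$ be a deleted pair, with $x\in A$ and $y\in B$. Since $\delta\geq2m$, the vertex $y$ has a neighbour $u\notin A\cup B$ in $F$. Modify the identity embedding of $F$ as follows. Exchange $x$ and $u$, and move each $z\in B\setminus\{y\}$ for which $xz$ is deleted to its own spare vertex. The edge $uy$ is mapped to $xy$. Every other deleted pair either has an end outside the image or is the image of a non-edge of $F$. So $xy$ can be added.
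\end{proof}

\begin{lemma}
We have $c_F\leq v+\Delta-1-\sum_m\frac{b(m)}{2m}$, where the sum is over all $m\in\{1,2,4,\ldots\}$ with $2m\leq\delta$.
\label{lm:construction}
\end{lemma}

\begin{proof}
Consider the windows $I_c=\{c+1,\ldots,c+w\}$, $0\leq c\leq n-w$. The union of the cliques on these windows has $(w-1)n-O(1)$ edges. It is weakly $F$-saturated, by the observation preceding (\ref{eq:upper}).

Let $m(c)$ be the largest power of two dividing $c$, with $m(0)=\infty$. For each $c$ with $m=m(c)\leq\delta/2$, delete $b(m)$ edges between the first $m$ and the last $m$ vertices of $I_c$, in the pattern of Claim~\ref{cl:window}. If another window $I_{c'}$ contains one of these pairs, then $|c'-c|<m$, and so $m(c')<m(c)$. It follows that no pair is deleted twice.

Process the windows in decreasing order of $m(c)$. When we reach $I_c$, its only missing pairs are those deleted for $c$, and Claim~\ref{cl:window} restores them. So the graph is still weakly $F$-saturated. Finally, there are $n/(2m)+O(1)$ values of $c$ with $m(c)=m$.
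\end{proof}

\begin{remark}
If $F$ has $p$ non-edges, then its complement has a matching of size at least $p/(2\Delta)$. So $b(m)\geq m$ for $m\leq p/(2\Delta)$. Also, $\Delta_i=0$ for $i>2p$. Hence Theorem~\ref{th:main}, Lemma~\ref{lm:construction} and (\ref{eq:upper}) give $v-c_F=\Theta(\log(2p))$ for {\it every} non-complete graph $F$, with implied constants depending only on $\Delta$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:multipartite}}

List the vertices part by part, starting with the largest part. If the $i$th vertex lies in the $j$th part, then $\Delta_i=t_j-1$. For $j\geq2$, such an $i$ lies between $(t_1+\ldots+t_j)/2$ and $t_1+\ldots+t_j$. So $h(F)$ is within a factor of two of the sum in the theorem. By Theorem~\ref{th:main}, $v-c_F\leq(C+2)h(F)$. It remains to bound $v-c_F$ from below.

Let $\Delta\leq m\leq\delta/2$. Every part that meets the first $m$ vertices lies within the first $2m$ vertices, so these $2m$ vertices span at least $m\Delta_m/2$ non-edges. A random partition into two $m$-sets separates each pair with probability at least $1/2$. Thus
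\begin{equation}
b(m)\geq m\Delta_m/4.
\label{eq:b}
\end{equation}
We have $\Delta_m\geq\sum_{m<i\leq2m}\Delta_i/i$. Summing over the powers of two in $[\Delta,\delta/2]$, we get
$$
\sum_m\Delta_m\geq\sum_{2\Delta<i\leq\delta/2}\frac{\Delta_i}i\geq h(F)-5\Delta.
$$
For the last inequality, the terms of $h(F)$ with $\Delta<i\leq2\Delta$ contribute at most $\Delta$. Those with $i>\max\{2\Delta,\delta/2\}\geq v/3$ contribute at most $3\Delta$.

By Lemma~\ref{lm:construction} and (\ref{eq:b}), $8(v-c_F)\geq h(F)-13\Delta$. By (\ref{eq:upper}), $v-c_F\geq\Delta$. Together these give $v-c_F\geq h(F)/21$. \qed

\subsection{Proof of Theorem~\ref{th:matroid}}

Put $a=a_F\leq c_F<v$; we may assume that $a\geq1$. We first show that
\begin{equation}
\wsat(w,F)\geq aw-\binom{a+1}2=\binom w2-\binom{w-a}2.
\label{eq:local}
\end{equation}
Let $n$ be large, and let $\mathcal M$ be a weakly $F$-saturated matroid on $E(K_n)$ of rank $an+O(1)$. For $x>v$, contract all edges inside $[x-1]$ and restrict to the edges $yx$ with $y<x$. This gives a matroid $\mathcal M_x$, whose ground set we identify with $[x-1]$. By the observation preceding (\ref{eq:upper}), any $\delta-1$ elements span $\mathcal M_x$. So its rank is less than $v$, and each of its proper flats has fewer than $v$ elements.

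The ranks of the matroids $\mathcal M_x$ sum to $an+O(1)$. Hence at least $n/v-O(1)$ vertices $x$ have $\mathrm{rk}\,\mathcal M_x\geq a$. Among them, greedily choose $x_1>\ldots>x_w$ so that, for every $i$, the elements $x_{i+1},\ldots,x_{\min\{i+a,w\}}$ are independent in $\mathcal M_{x_i}$. This is possible: each new vertex has to avoid at most $a$ proper flats, and we take the largest admissible one. The $aw-\binom{a+1}2$ edges $x_ix_l$ with $i<l\leq i+a$ are then independent in $\mathcal M$. They lie in a clique on $w$ vertices, whose rank is at most $\wsat(w,F)$. This proves (\ref{eq:local}).

Now take $m=\lfloor\delta/2\rfloor$. Since $\delta=(k-1)t$, we have $m\geq kt/4$ and $m\geq\Delta=t-1\geq t/2$. By (\ref{eq:local}), Claim~\ref{cl:window} and (\ref{eq:b}),
$$
(w-a)^2\geq2b(m)\geq\frac{m(t-1)}2\geq\frac{kt^2}{16}.
$$
As $w<kt+t$, we conclude that $a\leq kt-t(\sqrt k/4-1)$. \qed

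\end{document}
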